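\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Qrel}{Q_{\mathrm{rel}}}

\title{Marginal Independence by a Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boege, Petrovi\'c and Sturmfels proved that the marginal independence model of
a simplicial complex is toric in M\"obius coordinates. We give a short proof
from first principles. A change of basis in each tensor factor turns marginals
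into slices, and rank one slices through a common nonzero entry factor
compatibly. The prime ideal is read off from the resulting monomial map.
\end{abstract}

\maketitle

\section{Introduction}

This note is about discrete random variables of which prescribed subfamilies
are independent. Models of this kind go back to Kirkup \cite{Kir}.
Fix positive integers $d_1,\ldots,d_n$, with product $D$. A distribution on
$[d_1]\times\cdots\times[d_n]$ is a tensor $P=(p_{i_1\cdots i_n})$ with
nonnegative entries of sum $1$. We write $+$ in place of an index to indicate
summation over that index. For $\sigma\subseteq[n]$, the \emph{marginal}
$P_\sigma$ is the tensor formed by summing over all indices outside $\sigma$.
It has rank one precisely when the variables in $\sigma$ are independent.

Let $\Sigma$ be a simplicial complex on $[n]$ that contains all $n$ vertices.
Its \emph{marginal independence model} consists of the distributions with
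$P_\sigma$ of rank one for every face $\sigma\in\Sigma$. Let $\cC_\Sigma$ be the
set of their positive multiples, and let $\cM_\Sigma$ be the Zariski closure of
$\cC_\Sigma$ in $K^D$, where $K$ is either $\RR$ or $\CC$. Thus $\cM_\Sigma$ is
the affine cone over the variety of the model in $\PP^{D-1}$.

\begin{example}[Binary $3$-cycle]\label{ex:cycle}
Take $n=3$ and all $d_j=2$, and let $\Sigma$ consist of the proper subsets of
$[3]$. Abbreviate $q=p_{+++}$, $q_1=p_{1++}$, $q_2=p_{+1+}$, $q_{12}=p_{11+}$,
and so on. One row operation and one column operation transform the marginal
\[
P_{\{1,2\}}=\begin{pmatrix}p_{11+}&p_{12+}\\ p_{21+}&p_{22+}\end{pmatrix}
\qquad\text{into}\qquad
\begin{pmatrix}q_{12}&q_1\\ q_2&q\end{pmatrix}.
\]
A distribution has $q=1$. It therefore lies in the model if and only if
$q_{ij}=q_iq_j$ for all $i<j$. No equation involves $q_{123}$.
\hfill$\triangle$
\end{example}

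The Toric Representation Theorem of Boege, Petrovi\'c and Sturmfels
\cite[Section~3]{BPS} says that every $\cM_\Sigma$ is toric in such
\emph{M\"obius coordinates}, and it identifies the prime ideal. The case $n=3$ is
due to Sullivant \cite[Section~4.3.2]{Sul}. The proof in \cite{BPS} combines
three lemmas. The first shows that the Segre variety survives the coordinate
change. The second is Kirkup's decomposition of the model into the Segre variety
plus a linear space. The third, going back to Ho\c{s}ten and Sullivant \cite{HS},
identifies that linear space by means of alternating sums.

Two other works are close to our subject. Drton and Richardson
\cite[Section~3]{DR} found monomial equations for the binary models of
bidirected graphs, using M\"obius inversion and an induction over the states.
Ponce-Carri\'on and Sullivant \cite{PCS} proved that all discrete marginal
independence models, a larger class than ours, are toric in the coordinates given
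by the cumulative distribution function. They work with order ideals of partial
set partitions, and they treat an affine chart before passing to the homogeneous
ideal.

We prove the theorem of \cite{BPS}, for all $\Sigma$ and all $d_j$, from a single
observation: a marginal of $P$ and the corresponding slice of its M\"obius
coordinates are the same multilinear form, written in two bases. The proof needs
no inversion formula, no induction, no poset and no homogenization of ideals, and
it invokes no result from the literature. The three lemmas of \cite{BPS} become
consequences.

The ingredients have precedents. Trading one state for the symbol $+$ is a
device found in \cite{GSS,Sul}. The Kronecker product structure of such
coordinate changes appears in \cite{Teu} and \cite[Section~3]{DR}. Zwiernik
\cite[Lemma~1.1]{Zwi} tests independence on a basis of functions, and the view
of a model as the graph of a monomial map is that of \cite{DR}. Our contribution
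is the direct route from the change of basis to the prime ideal.

Section~\ref{sec2} sets up the change of basis. Section~\ref{sec3} states and
proves the theorem.

\section{M\"obius Coordinates and Slices}\label{sec2}

The \emph{M\"obius coordinates} of a tensor $P\in K^D$ are the $D$ linear forms
\[
q_\ell\,=\,p_{\ell_1\cdots\ell_n},
\qquad\text{where } \ell_j\in\{1,\ldots,d_j-1,+\}\text{ for all } j .
\]
They form a tensor $Q$, whose entry $q_{+\cdots+}$ is the sum of all entries of
$P$. The \emph{support} of $\ell$ is $\{j:\ell_j\neq+\}$. For
$\sigma\subseteq[n]$, the \emph{slice} $Q^\sigma$ is obtained from $Q$ by setting
the indices outside $\sigma$ to $+$. Its entries are the $q_\ell$ with support
contained in $\sigma$.

\begin{lemma}\label{lem:slice}
The map $P\mapsto Q$ is a linear isomorphism. The marginal $P_\sigma$ is zero,
or has rank one, if and only if the same holds for the slice $Q^\sigma$.
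\end{lemma}

\begin{proof}
In $K^{d_j}$, let $e_1,\ldots,e_{d_j}$ be the unit vectors and $e_+$ their sum.
Then $e_1,\ldots,e_{d_j-1},e_+$ is a second basis. Let $F$ be the multilinear
form with $F(e_{i_1},\ldots,e_{i_n})=p_{i_1\cdots i_n}$. Inserting $e_+$ into a
slot of $F$ sums over the corresponding index, so
$F(e_{\ell_1},\ldots,e_{\ell_n})=q_\ell$. Hence $P$ and $Q$ represent $F$ in the
first and the second bases, which proves the first claim. After we insert $e_+$
into all slots outside $\sigma$, the remaining form is represented in the same
way by $P_\sigma$ and $Q^\sigma$. Being zero, or being a nonzero product of
linear forms, one for each slot, does not depend on the bases.
\end{proof}

\begin{example}[$n=3$, all $d_j=3$]
For $\sigma=\{1,2\}$, the change of basis in Lemma~\ref{lem:slice} reads
\[
Q^\sigma=
\begin{pmatrix}q_{11+}&q_{12+}&q_{1++}\\ q_{21+}&q_{22+}&q_{2++}\\
q_{+1+}&q_{+2+}&q_{+++}\end{pmatrix}
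=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix}
P_\sigma
\begin{pmatrix}1&0&1\\0&1&1\\0&0&1\end{pmatrix}.
\]
The slices for $\{1,3\}$ and $\{2,3\}$ also contain the corner $q_{+++}$.
\hfill$\triangle$
\end{example}

The \emph{Segre variety} $\cS\subseteq K^D$ is the set of tensors of rank at most
one. The \emph{Segre ideal} $J_\cS\subset K[Q]$ consists of the polynomials that
vanish on all tensors $Q$ of rank at most one. We introduce parameters $\lambda$
and $\theta^{(j)}_k$, for $j\in[n]$ and $k\in[d_j-1]$, and we set
\[
\theta^{(j)}_+=1
\qquad\text{and}\qquad
\theta^\ell=\theta^{(1)}_{\ell_1}\cdots\theta^{(n)}_{\ell_n}.
\]
The rank one tensors $Q$ with $q_{+\cdots+}\neq0$ are dense among all rank one
tensors. Scaling each factor to have entry $1$ at $+$ shows that they are exactly
the tensors $(\lambda\theta^\ell)$ with $\lambda\ne0$. Thus
\begin{equation}\label{eq:segre}
J_\cS\,=\,\ker\bigl(K[Q]\to K[\lambda,\theta],\ \
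q_\ell\mapsto\lambda\theta^\ell\bigr).
\end{equation}

\section{Toric Representation}\label{sec3}

Following \cite{BPS}, we call $\ell$ and $q_\ell$ \emph{relevant} if the support
of $\ell$ is a face of $\Sigma$, and \emph{irrelevant} otherwise. The relevant
coordinates are exactly the entries of the slices $Q^\sigma$ with
$\sigma\in\Sigma$. They generate a subring $K[\Qrel]$ of $K[Q]$. We write
$\cL_\Sigma$ for the linear space of tensors with $P_\sigma=0$ for all
$\sigma\in\Sigma$.

\begin{lemma}\label{lem:factor}
Let $P\in K^D$ have entry sum $\lambda\neq0$. Then $P_\sigma$ has rank one for
all $\sigma\in\Sigma$ if and only if there are values $\theta^{(j)}_k\in K$ with
\begin{equation}\label{eq:param}
q_\ell\,=\,\lambda\theta^\ell\qquad\text{for all relevant }\ell .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slice} we may replace $P_\sigma$ with $Q^\sigma$. If
\eqref{eq:param} holds, then these slices have rank one. Conversely, suppose
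that $Q^\sigma$ has rank one. Its entry $q_{+\cdots+}=\lambda$ is nonzero, so we
can scale its factors to write
$q_\ell=\lambda\prod_{j\in\sigma}\theta^{(j)}_{\ell_j}$ on this slice, with
$\theta^{(j)}_+=1$. Setting all indices but the $j$th to $+$ gives
\begin{equation}\label{eq:theta}
\theta^{(j)}_k\,=\,q_{+\cdots+k+\cdots+}\,/\,\lambda .
\end{equation}
This does not depend on $\sigma$, so the same $\theta$ serves for all faces.
\end{proof}

Here is the Toric Representation Theorem in full.

\begin{theorem}[Boege, Petrovi\'c and Sturmfels]\label{thm:main}
The variety $\cM_\Sigma$ is irreducible. In M\"obius coordinates its prime ideal
is toric, and it is generated by the elimination ideal $J_\cS\cap K[\Qrel]$.
The relevant coordinates form a coordinate system on $K^D/\cL_\Sigma$, and
$\cM_\Sigma$ is the preimage of the toric variety that \eqref{eq:param}
parametrizes in this quotient.
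\end{theorem}

\begin{proof}
Let $\Psi(\lambda,\theta,z)$ be the tensor whose relevant coordinates are the
monomials $\lambda\theta^\ell$ and whose irrelevant coordinates are further
parameters $z_\ell$. Its entry sum is $\lambda$. Let $U$ be the open set of real
parameter vectors at which all entries $p_{i_1\cdots i_n}$ of $\Psi$ are positive.
Lemma~\ref{lem:factor}, applied over $\RR$, gives
\begin{equation}\label{eq:sandwich}
\Psi(U)\ \subseteq\ \cC_\Sigma\ \subseteq\ \operatorname{image}(\Psi).
\end{equation}
It also shows that $U$ is nonempty, because the uniform distribution lies in the
model. A polynomial that vanishes on $U$ is therefore zero. By
\eqref{eq:sandwich}, a polynomial $f\in K[Q]$ vanishes on $\cC_\Sigma$ if and only
if $f\circ\Psi=0$. So the ideal of $\cM_\Sigma$ is the kernel of a monomial map.
It is prime and toric, and $\cM_\Sigma$ is irreducible.

Expand $f$ in the irrelevant coordinates, with coefficients
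$f_\alpha\in K[\Qrel]$. Then
$f\circ\Psi=\sum_\alpha f_\alpha(\lambda\theta^\ell)\,z^\alpha$. By
\eqref{eq:segre}, this is zero if and only if every $f_\alpha$ lies in $J_\cS$.
Hence the ideal of $\cM_\Sigma$ is generated by $J_\cS\cap K[\Qrel]$.

Finally, Lemma~\ref{lem:slice} says that $\cL_\Sigma$ is the zero set of the
relevant coordinates, so these are coordinates on $K^D/\cL_\Sigma$. By
\eqref{eq:segre}, the toric variety parametrized there by \eqref{eq:param} has
the ideal $J_\cS\cap K[\Qrel]$. Its preimage is thus $\cM_\Sigma$.
\end{proof}

\begin{remark}
One may prefer to define the variety without reference to nonnegativity, as the
closure of all tensors in $K^D$ that have nonzero entry sum and satisfy the rank
conditions. By Lemma~\ref{lem:factor}, that set lies between $\cC_\Sigma$ and the
image of $\Psi$, so its closure is again $\cM_\Sigma$. Allowing entry sum zero
would introduce the extraneous components studied in \cite[Section~6]{Kir}. In
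Example~\ref{ex:cycle}, put $q_1=q_{23}=1$ and all other M\"obius coordinates equal
to zero. The three matrix marginals have rank one, but the equation
$q_1q_{23}=q_2q_{13}$, which holds on $\cM_\Sigma$, fails.
\end{remark}

We now recover Kirkup's decomposition and the dimension formula of \cite{BPS}.

\begin{corollary}
The variety $\cM_\Sigma$ is the closure of $\cS+\cL_\Sigma$. Its dimension in
$\PP^{D-1}$ is
\[
\sum_{j=1}^n(d_j-1)\ +\ \sum_{\tau\notin\Sigma}\ \prod_{j\in\tau}(d_j-1).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:slice} with $\sigma=[n]$, the ideal of $\cS$ in M\"obius
coordinates is $J_\cS$. Theorem~\ref{thm:main} then gives
$\cS+\cL_\Sigma\subseteq\cM_\Sigma$. The dense subset $\operatorname{image}(\Psi)$
of $\cM_\Sigma$ lies in $\cS+\cL_\Sigma$, since $\Psi(\lambda,\theta,z)$ has the
same relevant coordinates as the point $(\lambda\theta^\ell)$ of $\cS$. Every
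vertex is a face, so \eqref{eq:theta} shows that $\Psi$ is birational onto
$\cM_\Sigma$. The formula counts the parameters $\theta$ and $z$, the latter
grouped by their support $\tau$.
\end{proof}

We close by noting how little was used about the second basis of $K^{d_j}$: only
that it is real and contains $e_+$. Theorem~\ref{thm:main} therefore holds, with
the same proof, when $e_1,\ldots,e_{d_j-1}$ are replaced by any real vectors that
complete $e_+$ to a basis. The partial sums $e_1+\cdots+e_k$ give the cumulative
coordinates of \cite{PCS}, and the vectors $(1^k,2^k,\ldots,d_j^k)$ give moments,
where $1\le k<d_j$. In all of these coordinate systems the model has the same
toric ideal.

\end{document}
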